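\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\x{{\mathbf x}}
\def\r{{\mathbf r}}
\def\bc{{\mathbf c}}
\def\s{{\mathbf s}}
\def\cU{{\mathcal U}}
\def\cA{{\mathcal A}}
\def\ia{{\overline{\imath}}}
\def\ii{{\mathrm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Critical values, residues and the Ehrhart coefficients of the Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ehrhart polynomial of the Birkhoff polytope $B_n$ is conjectured to have positive coefficients. We prove an approximate form of this conjecture that covers all degrees at once: if every coefficient is replaced by its absolute value, the resulting polynomial is at most $n^{O(n)}$ times the number of lattice points in $2tB_n$, for every positive integer $t$. In particular, the absolute values of the coefficients sum to at most a fixed power of $n!$. The conjecture predicts $n!$, and the general inequalities give $\exp(O(n^2\log n))$. The result follows from a bound for all transportation polytopes, and it fails for faces of $B_n$. The key step is to deform a residue cycle by moving the critical values of a polynomial. The signs of the coefficients remain undetermined.
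\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a $d$-dimensional polytope with integer vertices. Ehrhart's theorem says that the number of lattice points in $tP$, for positive integers $t$, is given by a polynomial
$$i(P,t)=\sum_{k=0}^d e_k(P)\,t^k,\qquad e_0(P)=1.$$
We regard $t$ as a complex variable, and call $P$ {\it Ehrhart positive} if every $e_k(P)$ is positive.

Let $\r=(r_1,\dots,r_m)$ and $\bc=(c_1,\dots,c_n)$ be vectors of positive integers with the same sum $N$. The {\it transportation polytope} $T(\r,\bc)$ consists of the nonnegative real $m\times n$ matrices with row sums $\r$ and column sums $\bc$. Its vertices are integral. When $m=n$ and all the sums are $1$, it is the {\it Birkhoff polytope} $B_n$, which has dimension $(n-1)^2$ and contains $n!$ lattice points.

In \cite{higher}, Liu showed that the Ehrhart coefficients of a $k$-integral polytope in degrees at most $k$ are volumes of projections. She proposed this as an approach to two positivity conjectures, one for matroid polytopes and one for Birkhoff polytopes. The first was disproved by Ferroni \cite{ferroni}. The second, which is due to Stanley (see \cite{survey}), is open. Exact formulas for $i(B_n,t)$ were given in \cite{beck-pixton,dly}, and the polynomial has been computed for $n\le 14$ \cite{jxzz}. Canfield and McKay \cite{cm,cmvol} found asymptotic formulas for its values at large integers and for its leading coefficient. Liu and Tang \cite{liu-tang} deduced that, for each fixed $j$, the $j$th coefficient from the top is positive when $n$ is large.

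Far from the top, even the size of the coefficients has been out of reach. The conjecture implies $|e_k(B_n)|\le n!$ for every $k$. The general inequalities \cite{betke-mcmullen,henk-tagami} bound the coefficients in terms of the normalized volume, which for $B_n$ is $\exp((1+o(1))n^2\log n)$, and we know of no earlier bound for all $k$ that is smaller than $\exp(cn^2)$. Size matters here, because in the basic examples of non-positivity the coefficients are enormous and cancel one another (see Example \ref{exFace}). The following definition measures this cancellation.

\begin{defn}
The {\it absolute Ehrhart polynomial} of $P$ is
$$\ia(P,t):=\sum_{k=0}^d |e_k(P)|\,t^k.$$
\end{defn}

Thus $\ia(P,t)\ge i(P,t)$ for $t>0$, with equality exactly when no coefficient is negative. Our first theorem is an inequality in the opposite direction.

\begin{thm}\label{mainBir}
Suppose $n\ge 2$. For every positive integer $t$,
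\begin{equation}\label{BirFor}
\ia(B_n,t)\le n^{61n}\; i(B_n,2t).
\end{equation}
Moreover, $\sum_k|e_k(B_n)|\le (n!)^{110}$.
\end{thm}

Nonnegativity of the coefficients is the same as \eqref{BirFor} with $n^{61n}$ replaced by $1$ and $2t$ replaced by $t$. We have not been able to prove this, and Theorem \ref{mainBir} does not give the sign of any particular coefficient. It does show that, in every degree $k$, the bound $|e_k(B_n)|\le i(B_n,2t)/(2t)^k$ predicted by the conjecture holds up to a factor $2^kn^{O(n)}$. The numerical exponents have not been optimized.

Theorem \ref{mainBir} comes from our second theorem, which bounds the Ehrhart polynomial of any transportation polytope on the whole complex plane.

\begin{thm}\label{mainTr}
Suppose $m\ge 2$ and $P=T(\r,\bc)$. Let $\kappa=2$ if $r_1=\dots=r_m$, and $\kappa=4$ otherwise. Then for all $t\in\C$ and $0<u\le 1-1/m$,
\begin{equation}\label{TrFor}
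|i(P,t)|\le m^{45m+4n}\;u^{-mn}\,(1-u)^{-\kappa N|t|}.
\end{equation}
\end{thm}

The case $u=1-1/m$ is the most striking one. It gives
$$|i(P,t)|\le m^{45m+6n+\kappa N|t|},$$
where the exponent involves $m+n$ but not the dimension $(m-1)(n-1)$. The theorem also restricts the zeros of $i(B_n,t)$: almost all of them have modulus at least of order $n$ (Corollary \ref{zeros}).

At positive integers $t$, a bound like \eqref{TrFor} is elementary, since $i(P,t)$ can be written as an integral over a torus surrounding the origin. For other $t$ the integrand is multivalued on that torus. We use instead small residue cycles, of the kind used in \cite{beck-pixton,baldoni-vergne}, on which the integrand is single-valued but very large. We then view the variables as the reciprocal roots of a polynomial, and enlarge the cycles by pushing the critical values of that polynomial outward. Sliding critical values onto a circle is a known way to retract spaces of polynomials; see \cite{thurston}. The new point is that after this deformation the classical distortion theorems for univalent functions control every factor of the integrand.

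The paper is organized as follows. Section \ref{exthms} illustrates the method and shows that Theorem \ref{mainBir} does not extend to faces. Section \ref{prelim} lists the standard results that we need. In Section \ref{weights} we estimate the integrand in terms of critical values, and in Section \ref{reduction} we reduce $i(P,t)$ to integrals over small tori. In Section \ref{deform} we deform these tori and bound their size. Theorem \ref{mainTr} is proved in Section \ref{pfTr}, and Theorem \ref{mainBir} in Section \ref{pfBir}. Throughout, $\ii=\sqrt{-1}$.

\section{Examples of the theorems}\label{exthms}

We first show the method in the smallest case, and then show that the theorems depend on all entries of the matrix being allowed.

\begin{ex}[Example of Theorem \ref{mainTr}]\label{exTwo}
Suppose $m=n=2$ and $P=B_2$. Then, for all $t\in\C$,
$$i(B_2,t)=t+1=-\frac{1}{2\pi\ii}\oint\frac{x^{-t}}{(1-x)^2}\,\frac{dx}{x},$$
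where the contour is a small circle around $x=1$. The polynomial $(1-z)(1-xz)$ has the single critical value $v=-(1-x)^2/(4x)$. With $x=e^\theta$, this is $v=-\sinh^2(\theta/2)$.

For $0<u<1$, we may enlarge the contour to the loop around $\theta=0$ on which $|v|=u^2$. On this loop $|x/(1-x)^2|=1/(4u^2)$ and $|\theta|\le 2\arcsin u$. So the modulus of the critical value controls both the rational factor and the logarithm. Lemmas \ref{logBound} and \ref{weightBound} extend these two estimates to every $m$.
\end{ex}

The next example is a variant of Stanley's pyramid over a cube; see \cite{survey}.

\begin{ex}\label{exFace}
Fix $j\ge2$ and put $q=j^2-1$. For $L\ge 2$, form a directed graph with vertices $h_l$ and $j$-element vertex sets $A_l,A_l'$, where $l\in\Z/L\Z$. It has all arcs from $h_{l-1}$ to $A_l$, from $A_l$ to $A_l'$ and from $A_l'$ to $h_l$, and a loop at each vertex. Let $n=L(2j+1)$ be the number of vertices, and let $F$ be the face of $B_n$ consisting of the matrices supported on the arcs.

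A lattice point of $tF$ is determined by its entries on the blocks $A_l\times A_l'$. These blocks have a common sum $h\le t$ and are otherwise arbitrary. Hence
$$i(F,t)=\sum_{h=0}^t\binom{h+q}{q}^L,\qquad g(t):=i(F,t+1)-i(F,t)=\frac{1}{q!^L}\prod_{a=2}^{q+1}(t+a)^L.$$
Let $D=qL$ be the degree of $g$. Repeated integration by parts gives
$$\int_0^1 i(F,t)e^{-2\pi\ii t}\,dt=-\sum_{k=0}^D\frac{g^{(k)}(0)}{(2\pi\ii)^{k+1}}
=-\frac{D!}{q!^L(2\pi\ii)^{D+1}}\sum_{l=0}^D\frac{(2\pi\ii)^l}{l!}\,\mu_l.$$
Here $\mu_l$ is the average product of $l$ entries drawn without replacement from the list containing $L$ copies of each of $2,\dots,q+1$.

We have $\mu_l\le(q+1)^l$, and $\mu_l\to((q+3)/2)^l$ as $L\to\infty$. So the last sum tends to $e^{\pi\ii(q+3)}$, which has modulus $1$. The integral is at most $\ia(F,1)$ in absolute value, and therefore
$$\log\ia(F,1)\ge(1-o(1))\,D\log D=\Bigl(\frac{j^2-1}{2j+1}-o(1)\Bigr)n\log n .$$
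Since $j$ is arbitrary, no fixed power of $n!$ bounds $\ia(F,1)$ for all faces $F$ of $B_n$, although $i(F,1)\le n!$.
\end{ex}

\section{Preliminaries}\label{prelim}

This section states the known results on which the proofs rely.

\subsection{On univalent functions}
Let $S$ be the class of injective holomorphic functions $f$ on the unit disk with $f(0)=0$ and $f'(0)=1$. It is compact for locally uniform convergence. See \cite{duren} for this fact and for the next lemma, whose parts are due to Koebe and to Grunsky.

\begin{lem}\label{univalent}
Suppose $f\in S$.
\begin{itemize}
\item[(i)] The image of $f$ contains the open disk of radius $1/4$ about $0$.
\item[(ii)] Let $\log(f(y)/y)$ be the branch that vanishes at $y=0$. For $|y|=u<1$,
$$\Bigl|\log\frac{f(y)}{y}+\log(1-u^2)\Bigr|\le\log\frac{1+u}{1-u}.$$
Hence $|\log(f(y)/y)|\le 2\log\frac1{1-u}$.
\end{itemize}
\end{lem}

\subsection{On polynomials and quasiconformal maps}
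The critical values of a polynomial of degree $m$ are its values at the $m-1$ zeros of its derivative, counted with multiplicity.

\begin{lem}[\cite{looijenga}; see also Chapter 5 of \cite{lando-zvonkin}]\label{LL}
Up to affine changes of the variable, there are only finitely many polynomials of degree $m$ with a given multiset of critical values.
\end{lem}

\begin{lem}[\cite{ahlfors-bers}; see also Chapter I of \cite{lehto}]\label{MRM}
Suppose $\mu$ is measurable on $\C$ and $\|\mu\|_\infty<1$. Then there is a unique quasiconformal homeomorphism $\phi^\mu$ of $\C$ that has Beltrami coefficient $\mu$ and fixes $0$ and $1$. If $\sup_k\|\mu_k\|_\infty<1$ and $\mu_k\to\mu$ almost everywhere, then $\phi^{\mu_k}\to\phi^\mu$ locally uniformly.
\end{lem}

\subsection{On semialgebraic sets}
We use the basic facts on dimension and cell decomposition from \cite{bcr}, together with two further results.

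\begin{lem}[\cite{milnor}]\label{MT}
A subset of $\R^M$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{M-1}$ connected components.
\end{lem}

\begin{lem}[\cite{ohmoto-shiota}]\label{tri}
Every compact semialgebraic set has a semialgebraic triangulation whose realization map is of class $C^1$.
\end{lem}

\section{Logarithms, weights and critical values}\label{weights}

Fix $m\ge2$. A {\it configuration} is a vector $\x=(x_1,\dots,x_m)$ of distinct nonzero complex numbers with $x_1=1$. Configurations form an open subset of $\C^{m-1}$. To each one we attach
$$Q_\x(z):=\prod_{a=1}^m(1-x_az),\qquad z_a:=1/x_a,$$
and the {\it weights}
\begin{equation}\label{defw}
w_a(\x):=\prod_{b\ne a}\frac{1}{1-x_b/x_a}=-\frac{1}{z_aQ_\x'(z_a)}.
\end{equation}
By the critical values of $\x$ we mean those of $Q_\x$. They are nonzero, because the roots $z_a$ are simple.

\begin{defn}
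Let $\cU$ be the open set of configurations whose critical values all have modulus less than $1$.
\end{defn}

The first lemma gives a branch of the logarithms of the $x_a$, up to a common additive constant, on all of $\cU$.

\begin{lem}\label{logBound}
There are holomorphic functions $\theta_1,\dots,\theta_m$ on $\cU$ with the following properties.
\begin{itemize}
\item[(i)] $e^{\theta_a-\theta_b}=x_a/x_b$ for all $a,b$, and $\theta_1+\dots+\theta_m=0$.
\item[(ii)] If $0<u<1$ and all critical values of $\x$ have modulus at most $u^m$, then
$$|\theta_a(\x)|\le2\log\frac1{1-u}\qquad\text{for all }a.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\x$ and $u$ be as in (ii). Over $\{|v|>u^m\}$, the polynomial $Q_\x$ is a connected unramified covering of degree $m$. So there is an injective holomorphic function $\psi$ on $\{|\zeta|>u\}$ with
$$Q_\x(\psi(\zeta))=\zeta^m,$$
whose image is $\{|Q_\x|>u^m\}$. Since $Q_\x(0)=1$, we can multiply $\zeta$ by an $m$th root of unity to arrange that $\psi(1)=0$. This determines $\psi$. Write $\psi(\zeta)=\gamma\zeta+O(1)$ at infinity.

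The function $\psi$ omits each root $z_a$. Therefore
$$f_a(y):=\frac{\gamma u}{\psi(u/y)-z_a}$$
belongs to $S$. Define $\theta_a$ to be the value of $\log(f_a(y)/y)$ at $y=u$. Equivalently, $\theta_a$ is the value at $\zeta=1$ of the branch of $\log\bigl(\gamma\zeta/(\psi(\zeta)-z_a)\bigr)$ that vanishes at infinity. So it does not depend on the choice of $u$. Part (ii) is now Lemma \ref{univalent}(ii).

We have $e^{\theta_a}=-\gamma x_a$, which gives the first assertion of (i). The product $\prod_a(\psi(\zeta)-z_a)$ is a constant multiple of $\zeta^m$, so it equals $(\gamma\zeta)^m$. Hence $\sum_a\log(f_a(y)/y)$ vanishes identically, which gives the second.

It remains to check regularity. Suppose a sequence of configurations converges to $\x\in\cU$. One value of $u$ works for all of them. The corresponding functions $f_a$ lie in the compact class $S$, and the numbers $\gamma$ stay bounded away from $0$ and $\infty$. Every subsequential limit of the functions $\psi$ satisfies $Q_\x(\psi(\zeta))=\zeta^m$ and $\psi(1)=0$, so it is the function attached to $\x$. Thus the $\theta_a$ are continuous, and by (i) they are holomorphic.
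\end{proof}

Lemma \ref{logBound} is useful when the critical values are not too large. The next lemma is useful when they are not too small.

\begin{lem}\label{weightBound}
Suppose $0<\varrho<1$ and all critical values of $\x$ have modulus at least $\varrho$. Then $|w_a(\x)|\le4/\varrho$ for all $a$.
\end{lem}

\begin{proof}
On the disk $\{|v|<\varrho\}$ there is an inverse branch $g$ of $Q_\x$ with $g(0)=z_a$. It is injective, and it omits $0$ because $Q_\x(0)=1$. By Lemma \ref{univalent}(i),
$$|z_a|\ge\frac{\varrho\,|g'(0)|}{4}=\frac{\varrho}{4|Q_\x'(z_a)|}.$$
Now use \eqref{defw}.
\end{proof}

\section{Reduction to integrals over small tori}\label{reduction}

In this section $P=T(\r,\bc)$, and $[m]=\{1,\dots,m\}$. For a function $f:[n]\to[m]$, put
$$s_a:=\sum_{j:\,f(j)=a}c_j-r_a,\qquad s_I:=\sum_{a\in I}s_a\quad(I\subset[m]).$$
Note that $s_{[m]}=0$. For $t\in\C$, define a form on $\cU$ by
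\begin{equation}\label{defOmega}
\omega_{f,t}:=\frac{1}{(2\pi\ii)^{m-1}}\exp\Bigl(t\sum_{a}s_a\theta_a\Bigr)\prod_{j=1}^nw_{f(j)}\;\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_m}{x_m}.
\end{equation}
It is holomorphic of top degree, and hence closed. When $t$ is an integer, the exponential equals the monomial $\x^{t\s}=\prod_ax_a^{ts_a}$.

An {\it increasing tree} on $[m]$ is a choice of a parent $p(a)<a$ for each $a\ge2$. For such a tree and a small $\epsilon>0$, let $Z_p$ be the $(m-1)$-dimensional torus
\begin{equation}\label{defZ}
x_1=1,\qquad x_a=x_{p(a)}(1+\epsilon^{a-1}\zeta_a),\quad|\zeta_a|=1\qquad(2\le a\le m).
\end{equation}
The coordinates of a point of $Z_p$ are distinct. Indeed, if $l$ is the smallest child endpoint among the edges on the path from $a$ to $b$, then $|x_a/x_b-1|=\epsilon^{l-1}(1+O(\epsilon))$. Moreover, all roots and all critical points of $Q_\x$ are $1+O(\epsilon)$. So the critical values tend to $0$ uniformly as $\epsilon\to0$, and $Z_p\subset\cU$ for small $\epsilon$.

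\begin{prop}\label{residue}
There is a set $\cA$ of pairs $(f,p)$ such that, for all sufficiently small $\epsilon$, suitable orientations of the tori and all $t\in\C$,
\begin{equation}\label{ResFor}
i(P,t)=\sum_{(f,p)\in\cA}\int_{Z_p}\omega_{f,t}.
\end{equation}
In particular, there are at most $m^{m+n}$ terms.
\end{prop}

\begin{proof}
First let $t$ be a positive integer, and let $h_k$ be the complete homogeneous symmetric polynomial. Then $i(P,t)$ is the coefficient of $\x^{t\r}$ in $\prod_jh_{tc_j}(\x)$. By homogeneity we may set $x_1=1$, and we extract the coefficient on the torus $|x_a|=2^{1-a}$. Partial fractions give $h_k(\x)=\sum_aw_ax_a^k$. Thus $i(P,t)$ is the sum over all $f$ of the integrals of
$$\Phi_f:=\x^{t\s}\prod_jw_{f(j)}$$
over this torus, against $\prod_{a\ge2}dx_a/(2\pi\ii x_a)$.

Fix $f$. We change the contours of $x_m,x_{m-1},\dots,x_2$ in turn. Suppose that parents $p(b)$ have been chosen for all $b>a$, that these $x_b$ are given by \eqref{defZ}, and that $x_2,\dots,x_a$ are still on their original circles. Let $I$ consist of $a$ and its descendants, so that $1\notin I$. Hold $x_2,\dots,x_{a-1}$ and $\zeta_{a+1},\dots,\zeta_m$ fixed. Then the variables indexed by $I$ are fixed multiples of $x_a$, and the others are constant.

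As a function of $x_a$, the integrand $\Phi_f$ is rational. Its poles in $\C\setminus\{0\}$ have the form $x_b(1+O(\epsilon^a))$ with $b<a$, so they lie outside the circle $|x_a|=2^{1-a}$. All weights stay bounded as $x_a\to0$ or $x_a\to\infty$, and the weights indexed by $I$ tend to $0$ as $x_a\to0$. The monomial $\x^{t\s}$ is a constant multiple of $x_a^{ts_I}$. There are two cases.

Suppose $s_I\ge0$. Since the $r_b$ are positive, some $f(j)$ lies in $I$. Hence $\Phi_f\to0$ as $x_a\to0$, and the integral over $x_a$ vanishes.

Suppose $s_I<0$. Then $\Phi_f\to0$ as $x_a\to\infty$. So the integral over $x_a$ is minus the sum, over $b<a$, of the integrals over the circles $|x_a/x_b-1|=\epsilon^{a-1}$. These circles are disjoint and enclose all the nonzero poles. Choosing one of them amounts to choosing $p(a)=b$.

This proves \eqref{ResFor} for positive integers $t$. The set $\cA$ consists of the pairs for which $s_I<0$ whenever $I$ is the vertex set of the subtree rooted at some $a\ge2$. It does not depend on $t$.

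Finally, by Lemma \ref{logBound}(ii), we have $|\sum_as_a\theta_a|\le1$ on every $Z_p$ when $\epsilon$ is small. The difference of the two sides of \eqref{ResFor} is then an entire function of $t$ of exponential type at most $1<\pi$, and it vanishes at the positive integers. By Carlson's theorem it is zero.
\end{proof}

\section{Deformations of the tori}\label{deform}

On $Z_p$ the logarithms are small but the weights are very large. In this section we move $Z_p$ to a region where both lemmas of Section \ref{weights} apply.

\begin{prop}\label{goodCycle}
Suppose $0<u\le1-1/m$, and $\epsilon$ is so small that all critical values on $Z=Z_p$ have modulus at most $u^m$. Then $Z$ is homologous in $\cU$ to a $C^1$ singular cycle $\widetilde Z$ with the following properties.
\begin{itemize}
\item[(i)] At each point of $\widetilde Z$, every critical value $v$ satisfies $u^m/2\le|v|\le u^m$.
\item[(ii)] $\displaystyle\frac{1}{(2\pi)^{m-1}}\int_{\widetilde Z}\Bigl|\frac{dx_2}{x_2}\wedge\dots\wedge\frac{dx_m}{x_m}\Bigr|\le m^{44m}$.
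\end{itemize}
\end{prop}

\subsection{Moving the critical values}
Since $Z$ is compact, there is a number $\delta$ with $0<\delta<u^m$ such that all critical values on $Z$ have modulus at least $\delta$. Let $\eta$ be the increasing function on $[0,\infty)$ that is linear on $[0,\delta]$ and on $[\delta,u^m]$ and satisfies
$$\eta(0)=0,\qquad\eta(\delta)=u^m/2,\qquad\eta(\rho)=\rho\quad(\rho\ge u^m).$$
Write $\eta(\rho)=\alpha+\beta\rho$ on $[\delta,u^m]$. For $0\le\lambda\le1$, define
$$H_\lambda(v):=\bigl((1-\lambda)|v|+\lambda\,\eta(|v|)\bigr)\frac{v}{|v|},\qquad H_\lambda(0):=0.$$
These homeomorphisms of $\C$ are uniformly bi-Lipschitz, and hence uniformly quasiconformal. They are the identity on $\{|v|\ge u^m\}$.

\begin{lem}\label{homotopy}
There is a continuous map $(\lambda,\x)\mapsto F_\lambda(\x)$ from $[0,1]\times Z$ to $\cU$ such that $F_0(\x)=\x$, and the critical values of $F_\lambda(\x)$ are the images under $H_\lambda$ of those of $\x$.
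\end{lem}

\begin{proof}
Let $\mu$ be the Beltrami coefficient of the quasiregular map $H_\lambda\circ Q_\x$, and let $\phi=\phi^\mu$ be as in Lemma \ref{MRM}. Then
$$R:=H_\lambda\circ Q_\x\circ\phi^{-1}$$
is holomorphic and proper of degree $m$, so it is a polynomial of degree $m$. Its roots are the distinct nonzero numbers $\phi(z_a)$. We have $\phi(z_1)=1$ and $R(0)=H_\lambda(1)=1$. Thus $R=Q_{F_\lambda(\x)}$ for the configuration
$$F_\lambda(\x):=(1/\phi(z_1),\dots,1/\phi(z_m)).$$
Homeomorphisms preserve local degrees, so the critical values of $R$ are as claimed. They have modulus at most $u^m$, and therefore $F_\lambda(\x)\in\cU$. For $\lambda=0$, the map $\phi$ is the identity.

The Beltrami coefficient of $H_\lambda$ is continuous in $(\lambda,v)$ away from $v=0$ and the two circles $|v|=\delta$ and $|v|=u^m$. The preimage of this exceptional set under a nonconstant polynomial has measure zero. Hence, along any convergent sequence of pairs $(\lambda,\x)$, the coefficients $\mu$ converge almost everywhere, with a uniform bound less than $1$. Continuity follows from Lemma \ref{MRM}.
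\end{proof}

\subsection{Counting preimages}
The map $F:=F_1$ depends on $\epsilon$ and $\delta$, and we have no useful bound on its derivatives. However, it satisfies algebraic equations whose number and degrees depend only on $m$.

Write $\tilde\x=F(\x)$. By a {\it coordinate projection} we mean one of the $2^{m-1}$ maps $\pi:\C^{m-1}\to\R^{m-1}$ that keep either the real part or the imaginary part of each coordinate.

\begin{lem}\label{count}
The map $F$ is semialgebraic. For each coordinate projection $\pi$, almost every point of $\R^{m-1}$ has at most $(8m)^{9m}$ preimages under $\pi\circ F$.
\end{lem}

\begin{proof}
Consider complex variables $x_a,\tilde x_a$ for $2\le a\le m$, with $x_1=\tilde x_1=1$. Add complex variables $\xi_l,\tilde\xi_l$ and real variables $\rho_l$ for $1\le l\le m-1$, and one more complex variable $y$. This makes at most $9m$ real variables. Let $W$ be the real algebraic set defined by
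\begin{gather*}
|x_a-x_{p(a)}|^2=\epsilon^{2(a-1)}|x_{p(a)}|^2,\qquad y\,\tilde x_1\cdots\tilde x_m=1,\\
Q_\x'(z)=m(-1)^mx_1\cdots x_m\prod_l(z-\xi_l),\qquad
Q_{\tilde\x}'(z)=m(-1)^m\tilde x_1\cdots\tilde x_m\prod_l(z-\tilde\xi_l),\\
\rho_l^2=|Q_\x(\xi_l)|^2,\qquad\rho_l\,Q_{\tilde\x}(\tilde\xi_l)=(\alpha+\beta\rho_l)\,Q_\x(\xi_l).
\end{gather*}
The equations in the second line are identities in $z$. All the equations have degree at most $4m$, and the first ones say that $\x\in Z$. By Lemma \ref{homotopy}, each pair $(\x,F(\x))$ extends to a point of $W$.

We claim that the projection $W\to Z$ has finite fibers. Given $\x$, there are finitely many choices for the $\xi_l$ and the $\rho_l$, and each $\rho_l$ is nonzero. These choices determine the critical values of $Q_{\tilde\x}$, which has degree $m$. By Lemma \ref{LL}, there are finitely many possibilities for $Q_{\tilde\x}$ up to an affine change of variable. The conditions $Q_{\tilde\x}(0)=1$ and $Q_{\tilde\x}(1)=0$ leave finitely many such changes. This proves the claim, and it follows that $\dim W\le m-1$.

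Let $W'$ be the image of $W$ in the space of pairs $(\x,\tilde\x)$. By cell decomposition, $Z$ is a finite union of connected semialgebraic sets, over each of which $W'$ is a finite disjoint union of graphs of continuous semialgebraic maps. Since $F$ is continuous, it agrees on each of these sets with one of the maps. Hence $F$ is semialgebraic.

Since $\dim W\le m-1$, the set $W\cap\{\pi(\tilde\x)=b\}$ is finite for almost every $b\in\R^{m-1}$. By Lemma \ref{MT}, it then has at most $(8m)^{9m}$ points. Distinct preimages of $b$ under $\pi\circ F$ extend to distinct points of this set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{goodCycle}]
The graph of $F$ is a compact semialgebraic set homeomorphic to $Z$. Triangulate it by Lemma \ref{tri}, and let $\widetilde Z$ be the image of its fundamental cycle under $(\x,\tilde\x)\mapsto\tilde\x$. By Lemma \ref{homotopy}, the cycle $\widetilde Z$ is homologous to $Z$ in $\cU$. Property (i) holds because $\eta$ maps $[\delta,u^m]$ onto $[u^m/2,u^m]$.

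By (i) and Lemma \ref{logBound}, we have $|\theta_a|\le2\log m$ on $\widetilde Z$. Hence $m^{-4}\le|x_a|\le m^4$ there. Expand $dx_2\wedge\dots\wedge dx_m$ into $2^{m-1}$ terms, one for each coordinate projection. By the area formula and Lemma \ref{count}, the absolute value of each term has integral at most $(8m)^{9m}(2m^4)^{m-1}$ over $\widetilde Z$. So the left side of (ii) is at most
$$(2\pi)^{1-m}\cdot m^{4(m-1)}\cdot2^{m-1}\cdot(8m)^{9m}(2m^4)^{m-1}\le(8m)^{9m}m^{8m}\le m^{44m}.$$
The last inequality uses $8m\le m^4$.
\end{proof}

\section{Proof of Theorem \ref{mainTr}}\label{pfTr}

\begin{proof}[Proof of Theorem \ref{mainTr}]
Fix $u$, and take $\epsilon$ small enough for Propositions \ref{residue} and \ref{goodCycle}. Since $\omega_{f,t}$ is closed on $\cU$, we may replace each torus in \eqref{ResFor} by the corresponding cycle $\widetilde Z$. We now estimate the factors of \eqref{defOmega} on $\widetilde Z$.

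Lemma \ref{weightBound} with $\varrho=u^m/2$ gives
$$\prod_{j=1}^n|w_{f(j)}|\le8^nu^{-mn}\le m^{3n}u^{-mn}.$$
Next,
$$\sum_as_a\theta_a=\sum_jc_j\theta_{f(j)}-\sum_ar_a\theta_a.$$
By Lemma \ref{logBound}(ii), each sum on the right has modulus at most $2N\log\frac1{1-u}$. If all the $r_a$ are equal, the second sum vanishes by Lemma \ref{logBound}(i). In both cases,
$$\Bigl|\exp\Bigl(t\sum_as_a\theta_a\Bigr)\Bigr|\le(1-u)^{-\kappa N|t|}.$$
Together with Proposition \ref{goodCycle}(ii), these estimates show that each term of \eqref{ResFor} has modulus at most $m^{44m+3n}u^{-mn}(1-u)^{-\kappa N|t|}$. There are at most $m^{m+n}$ terms, and \eqref{TrFor} follows.
\end{proof}

\section{Proof of Theorem \ref{mainBir}}\label{pfBir}

We compare both sides of \eqref{BirFor} with the function
$$M(\tau):=\Bigl(1+\frac\tau n\Bigr)^{n^2}\Bigl(1+\frac n\tau\Bigr)^{n\tau}\qquad(\tau>0).$$

\begin{lem}\label{upper}
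Suppose $n\ge2$ and $R\ge1$. Then $|i(B_n,t)|\le n^{49n}M(2R)$ whenever $|t|\le R$. Hence $\ia(B_n,R)\le n^{49n+2}M(2R)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{mainTr} with $m=N=n$, $\kappa=2$ and $u=n/(n+2R)$. This choice is allowed, because $n\le2R(n-1)$ implies $u\le1-1/n$. Since $u^{-n^2}(1-u)^{-2nR}=M(2R)$, we get the first assertion. Cauchy's estimate gives the same bound for each $|e_k(B_n)|R^k$, and there are at most $n^2$ coefficients.
\end{proof}

\begin{lem}\label{lower}
For $n\ge2$ and every positive integer $\tau$,
$$i(B_n,\tau)\ge\frac{M(\tau)}{3\,(2n\tau)^{2n-1}}.$$
\end{lem}

\begin{proof}
Consider the nonnegative integer $n\times n$ matrices with total sum $n\tau$, sorted by their row and column sums. We claim that the largest class is the one in which all sums equal $\tau$.

Fix the column sums and all but two of the rows. The ways to fill in these two rows, counted by the sum of the first, have a generating function of the form $\prod_j(1+q+\dots+q^{y_j})$. Such a polynomial is symmetric and unimodal. So moving two row sums closer together does not decrease the size of a class. The same holds for columns, and the claim follows.

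Therefore
$$i(B_n,\tau)\ge\binom{n\tau+n^2-1}{n^2-1}\Big/\binom{n\tau+n-1}{n-1}^2.$$
The binomial coefficient in the denominator is at most $(2n\tau)^{n-1}$. For the numerator we use the standard consequence of Stirling's formula
$$\binom{A+D}{D}\ge\sqrt{\frac{A+D}{8AD}}\;\frac{(A+D)^{A+D}}{A^AD^D},$$
with $A=n\tau$ and $D=n^2$. It gives
$$\binom{n\tau+n^2-1}{n^2-1}=\frac{n}{\tau+n}\binom{n\tau+n^2}{n^2}\ge\frac{1}{2\tau}\cdot\frac{M(\tau)}{3n}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainBir}]
Suppose first that $t\le n^2$. Since $3(4n^3)^{2n-1}\le n^{10n}$, Lemma \ref{lower} gives $i(B_n,2t)\ge n^{-10n}M(2t)$. So \eqref{BirFor} follows from Lemma \ref{upper}.

Now suppose $t=\lambda n^2$ with $\lambda>1$, and let $d=(n-1)^2$. The polynomial $\ia(B_n,t)$ has degree $d$ and nonnegative coefficients. By Lemma \ref{upper},
$$\ia(B_n,t)\le\lambda^d\,\ia(B_n,n^2)\le\lambda^dn^{49n+2}M(2n^2).$$
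The second factor of $M(\tau)$ increases with $\tau$, and
$$(1+2t/n)^{n^2}\ge\lambda^{n^2}(2n)^{n^2}\ge e^{-n/2}\lambda^{n^2}(1+2n)^{n^2}.$$
Hence $M(2t)\ge n^{-n}\lambda^{n^2}M(2n^2)$. By Lemma \ref{lower},
$$i(B_n,2t)\ge\frac{M(2t)}{3(4n^3\lambda)^{2n-1}}\ge n^{-11n}\lambda^dM(2n^2).$$
This proves \eqref{BirFor} in the remaining case.

Finally, $M(2)\le e^{2n}n^{2n}\le n^{5n}$. Lemma \ref{upper} with $R=1$ gives $\ia(B_n,1)\le n^{55n}$. This is at most $(n!)^{110}$, since $n!\ge n^{n/2}$.
\end{proof}

Lemma \ref{upper} also limits the number of small zeros of $i(B_n,t)$.

\begin{cor}\label{zeros}
Suppose $n\ge2$ and $R\ge1$. The number of zeros of $i(B_n,t)$ with $|t|\le R$, counted with multiplicity, is at most
$$49n\log n+\log M(2eR).$$
In particular, if $R=o(n)$, then only $o(n^2)$ of the $(n-1)^2$ zeros lie in this disk.
\end{cor}

\begin{proof}
Apply Jensen's formula on the disk of radius $eR$, using $i(B_n,0)=1$ and Lemma \ref{upper}. For the last assertion, note that
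$$n^{-2}\log M(\sigma n)=\log(1+\sigma)+\sigma\log(1+1/\sigma)$$
tends to $0$ as $\sigma\to0$.
\end{proof}

\begin{rem}
Two losses separate Theorem \ref{mainBir} from the positivity conjecture. The dilation factor $2$ comes from Lemma \ref{univalent}(ii), where it is attained by the Koebe function. The factor $n^{O(n)}$ comes from estimating the terms of \eqref{ResFor} one at a time, and from Lemma \ref{count}. To determine signs by this method, one would need to keep track of the cancellation among these terms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ahlfors-bers} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem{baldoni-vergne} W. Baldoni and M. Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{beck-pixton} M. Beck and D. Pixton, \emph{The Ehrhart polynomial of the Birkhoff polytope}, Discrete Comput. Geom. \textbf{30} (2003), 623--637.

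\bibitem{betke-mcmullen} U. Betke and P. McMullen, \emph{Lattice points in lattice polytopes}, Monatsh. Math. \textbf{99} (1985), 253--265.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{cmvol} E. R. Canfield and B. D. McKay, \emph{The asymptotic volume of the Birkhoff polytope}, Online J. Anal. Comb. \textbf{4} (2009), Paper 2.

\bibitem{cm} E. R. Canfield and B. D. McKay, \emph{Asymptotic enumeration of integer matrices with large equal row and column sums}, Combinatorica \textbf{30} (2010), 655--680.

\bibitem{dly} J. A. De Loera, F. Liu and R. Yoshida, \emph{A generating function for all semi-magic squares and the volume of the Birkhoff polytope}, J. Algebraic Combin. \textbf{30} (2009), 113--139.

\bibitem{duren} P. L. Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem{ferroni} L. Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. \textbf{402} (2022), 108337.

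\bibitem{henk-tagami} M. Henk and M. Tagami, \emph{Lower bounds on the coefficients of Ehrhart polynomials}, European J. Combin. \textbf{30} (2009), 70--83.

\bibitem{jxzz} X. Jiang, G. Xin, C. Zhang and Y. Zhong, \emph{Exact Ehrhart series of Birkhoff polytopes via constant terms and finite-field evaluation}, arXiv:2609.25863.

\bibitem{lando-zvonkin} S. K. Lando and A. K. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{lehto} O. Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.

\bibitem{higher} F. Liu, \emph{Higher integrality conditions, volumes and Ehrhart polynomials}, arXiv:0911.2051.

\bibitem{survey} F. Liu, \emph{On positivity of Ehrhart polynomials}, Recent trends in algebraic combinatorics, Springer, 2019, 189--237.

\bibitem{liu-tang} J. Liu and J. Tang, \emph{Proof of Stanley's conjecture on the leading Ehrhart coefficients of the Birkhoff polytope}, arXiv:2611.25973.

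\bibitem{looijenga} E. Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem{milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{ohmoto-shiota} T. Ohmoto and M. Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. \textbf{10} (2017), 765--775.

\bibitem{thurston} W. P. Thurston, H. Baik, Y. Gao, J. H. Hubbard, K. A. Lindsey, L. Tan and D. P. Thurston, \emph{Degree-$d$-invariant laminations}, What's next? The mathematical legacy of William P. Thurston, Princeton Univ. Press, 2020, 259--325.

\end{thebibliography}

\end{document}
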